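\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}_s}
\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\spt}{\operatorname{spt}}

\begin{document}

\title[Slow traveling waves for the gSQG equation]{A short construction of slow traveling waves for the generalized surface quasi-geostrophic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cao, Lai and Qin on the existence and asymptotic behavior of slowly traveling vortex pairs for the generalized surface quasi-geostrophic (gSQG) equation, for all $0<s<1$ and all the profile functions they allow. The proof rests on one elementary inequality: the mass that an almost maximizer of the energy fails to place in a disk of fixed radius is at most a constant times its energy deficit. No concentration-compactness principle and no maximizer of a limiting problem is needed. For power profiles we also obtain short proofs of their uniqueness and stability theorems, from the same two facts about radial ground states that they use.
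\end{abstract}

\maketitle

{\small\noindent{\bf Keywords:} gSQG equation; Vortex pairs; Energy maximization; Orbital stability.

\noindent{\bf 2020 MSC} Primary: 76B47; Secondary: 35A15, 35A02.}

\section{Introduction and Main results}

For $0<s<1$, consider the gSQG equation
\begin{equation}\label{sqg}
\partial_t\theta+\mathbf u\cdot\nabla\theta=0,\qquad \mathbf u=\nabla^\perp\G\theta\qquad\text{in }\R^2\times(0,T),
\end{equation}
where $(a_1,a_2)^\perp=(a_2,-a_1)$ and
\[
\G\theta=(-\Delta)^{-s}\theta=G_s*\theta,\qquad G_s(z)=c_s|z|^{2s-2},\qquad c_s=\frac{\Gamma(1-s)}{2^{2s}\pi\Gamma(s)}.
\]
This family, introduced in \cite{CFMR}, contains the SQG equation \cite{CMT} at $s=\frac12$ and formally tends to the Euler equation as $s\to1$. We call $\theta(x,t)=\omega(x+\W t\mathbf e_2)$ a traveling wave if
\begin{equation}\label{weak}
\int_{\R^2}\omega\,\nabla^\perp(\G\omega-\W x_1)\cdot\nabla\varphi\,dx=0\qquad\forall\,\varphi\in C_0^\infty(\R^2).
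\end{equation}

Smooth traveling pairs were found by Gravejat and Smets \cite{GrS} for $s=\frac12$ and by Godard-Cadillac \cite{GC} for general $s$. Pairs close to point vortices were constructed by Ao et al.\ \cite{Ao} by Lyapunov--Schmidt reduction, and by Cao, Qin, Zhan and Zou \cite{CQZZ} by energy maximization. Cao, Lai and Qin \cite{CLQ} then obtained slow pairs for a large class of profile functions, bounded or not. Our purpose is to prove their theorem by a more direct argument.

\subsection{Main results}

The profile $f:\R\to[0,\infty)$, which may have jumps, is subject to
\begin{itemize}
\item[$(\mathbf H_1)$] $f=0$ on $(-\infty,0]$, and $f$ is strictly increasing on $(0,\infty)$;
\item[$(\mathbf H_2)$] $t^{-\frac1{1-s}}f(t)$ tends to $+\infty$ as $t\to0_+$ and to $0$ as $t\to+\infty$.
\end{itemize}
Write $\R^2_+=\{x_1>0\}$ and $\bar x=(-x_1,x_2)$. Functions on $\R^2_+$ are extended by zero. We fix $W,\kappa>0$ and put
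\[
\W=W\ep^{3-2s},\qquad d_0=\Big(\frac{(1-s)c_s\kappa}{2^{2-2s}W}\Big)^{\frac1{3-2s}}.
\]
The main theorem is the following.

\begin{theorem}[{\cite[Theorem 1.1]{CLQ}}]\label{thmE}
Assume $(\mathbf H_1)$ and $(\mathbf H_2)$, and also $f\in C^{1-2s}_{\rm loc}(\R)$ if $s<\frac12$. There are $\ep_0,R>0$ such that for $0<\ep<\ep_0$ equation \eqref{weak} has a solution $\omega_{tr,\ep}\in L^\infty(\R^2)$ with these properties:
\begin{itemize}
\item[(i)] $\omega_{tr,\ep}$ is odd in $x_1$ and even in $x_2$;
\item[(ii)] $\omega_{tr,\ep}=f(\G\omega_{tr,\ep}-\W x_1-\mu_\ep)$ in $\R^2_+$, for a constant $\mu_\ep$;
\item[(iii)] $\omega_\ep=\omega_{tr,\ep}1_{\R^2_+}$ has mass $\kappa$, its center of mass $x_\ep$ satisfies $\ep x_\ep\to(d_0,0)$ as $\ep\to0$, and $\spt\omega_\ep\subset B(x_\ep,R)$.
\end{itemize}
\end{theorem}

We use the functional of \cite{CLQ}. Let $f^{-1}(\tau)=\inf\{r>0:f(r)\ge\tau\}$, with $\inf\emptyset=\infty$, and $J(t)=\int_0^tf^{-1}(\tau)\,d\tau$. Let $\G^+$ be the operator on $\R^2_+$ with kernel $G_s^+(x,y)=G_s(x-y)-G_s(x-\bar y)$. For $\ep\ge0$ set
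\[
E_\ep=K-\W P-S,\qquad K(\omega)=\frac12\int\omega\,\G^+\omega,\quad P(\omega)=\int x_1\omega,\quad S(\omega)=\int J(\omega).
\]
We maximize it with no restriction on the support and only an upper bound on the mass:
\[
e_\ep=\sup_{\A}E_\ep,\qquad \A=\Big\{\omega\in L^{2-s}(\R^2_+):\ \omega\ge0,\ \int\omega\le\kappa,\ P(\omega)<\infty\Big\}.
\]
For the expansion of the energy, we also define
\[
\mathcal E(v)=\frac12\int v\,\G v-\int J(v),\qquad I_0=\sup\Big\{\mathcal E(v):\ 0\le v\in L^{2-s}(\R^2),\ \int v=\kappa\Big\}.
\]

\begin{theorem}\label{thmM}
Assume $(\mathbf H_1)$ and $(\mathbf H_2)$. There are $\ep_0,M,R>0$ such that $e_\ep$ is attained for $0<\ep<\ep_0$. After a translation in $x_2$, every maximizer $\omega_\ep$ satisfies:
\begin{itemize}
\item[(i)] $\int\omega_\ep=\kappa$ and $\|\omega_\ep\|_\infty\le M$;
\item[(ii)] $\spt\omega_\ep\subset B(x_\ep,R)$, where $x_\ep$ is the center of mass, and $\ep x_\ep\to(d_0,0)$ as $\ep\to0$;
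\item[(iii)] $\omega_\ep$ is Steiner symmetric, that is, even in $x_2$ and nonincreasing in $|x_2|$;
\item[(iv)] $\omega_\ep=f(\G^+\omega_\ep-\W x_1-\mu_\ep)$ in $\R^2_+$, for a constant $\mu_\ep$;
\item[(v)] $I_0-O(\ep^{2-2s})\le E_\ep(\omega_\ep)\le I_0$.
\end{itemize}
\end{theorem}

\begin{remark}
In \cite{CLQ} the admissible class $\A_\ep$ consists of the members of $\A$ with mass $\kappa$ and support in $B((d_0/\ep,0),d_0/(2\ep))$. By (i) and (ii), $\omega_\ep\in\A_\ep$ for small $\ep$. Hence Theorem \ref{thmM} contains \cite[Theorem 1.5]{CLQ}, and the waves are the same as theirs.
\end{remark}

The existence proof in \cite{CLQ} passes through more than twenty auxiliary statements. It obtains maximizers of $\mathcal E$ from the theory of Lions \cite{Lions} and bounds their height, multiplier and support. It then solves a capped problem on a disk, transfers the bounds by concentration-compactness, and removes the cap and the disk.

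We replace this by the estimate
\begin{equation}\label{key}
\kappa-\int_{B(z,2L)}\omega\le\frac{2\kappa}{e_0}\big(e_\ep-E_\ep(\omega)\big).
\end{equation}
It holds for every almost maximizer $\omega\le M$, with a suitable center $z$ and with $L$ independent of $\ep$. For a maximizing sequence it gives compactness. For a maximizer it gives the full mass and the size of the support. We never estimate the multiplier. Beyond basic real analysis, the only result quoted for Theorems \ref{thmE} and \ref{thmM} is the Riesz rearrangement inequality.

The devices behind \eqref{key} have precedents. Comparing masses by dilation is the usual route to strict subadditivity \cite{Lions}. Rein \cite{Rein} combined scaling with splitting to confine symmetric minimizing sequences to a fixed ball, and cutting followed by rescaling is standard in nonlocal isoperimetric problems \cite{KM}. Averaging an energy over the translates of a domain is the sliding method for Coulomb systems \cite{CLY,GS}. Uniform diameter bounds for related problems are proved in other ways in \cite{CCP,AJQZ}, and a relaxed mass constraint is used for Euler dipoles in \cite{AC}.

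We next turn to power profiles.

\begin{theorem}[{cf.\ \cite[Theorem 1.6]{CLQ}}]\label{thmU}
Let $f(t)=t_+^p$ with $1<p<\frac1{1-s}$. For small $\ep>0$, the maximizers of $E_\ep$ over $\A$ are exactly the functions $\omega_\ep(\cdot+c\mathbf e_2)$, $c\in\R$. In particular, every maximizer over $\A_\ep$ is of this form.
\end{theorem}

Let $\|g\|_X=\|g\|_1+\|g\|_2+\|x_1g\|_1$ on $\R^2_+$. By a \emph{regular solution} we mean a family $\xi(t)\ge0$, $0\le t<T\le\infty$, whose odd extension solves \eqref{sqg} weakly, and along which $K$, $P$ and the distribution function are constant. This includes the $L^\infty$-regular solutions of \cite{CLQ}.

\begin{theorem}[{cf.\ \cite[Theorem 1.7]{CLQ}}]\label{thmS}
Let $f$ and $\ep$ be as in Theorem \ref{thmU}. For every $\eta>0$ there is $\eta'>0$ such that all regular solutions satisfy
\[
\inf_c\|\xi(0)-\omega_\ep(\cdot+c\mathbf e_2)\|_X\le\eta'\quad\Longrightarrow\quad\sup_{0\le t<T}\inf_c\|\xi(t)-\omega_\ep(\cdot+c\mathbf e_2)\|_X\le\eta.
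\]
\end{theorem}

Like \cite{CLQ}, we quote the uniqueness \cite{Chan} and nondegeneracy \cite{Ao} of radial ground states in order to prove Theorem \ref{thmU}. Stability is obtained in \cite{CLQ} from a second variational problem, on a rearrangement class, in the manner of \cite{BNL}. That problem is unnecessary here, because $\omega_\ep$ already maximizes a conserved functional on the whole half plane.

\subsection{Desingularization of the traveling point vortices}

As observed in \cite{CLQ}, the rescaled functions $\ep^{-2}\omega_{tr,\ep}(x/\ep)$ are traveling waves of speed $W$. By Theorem \ref{thmE}(iii), they converge as measures to $\kappa\delta_{(d_0,0)}-\kappa\delta_{(-d_0,0)}$, and each of the two vortices has diameter $O(\ep)$.

Section \ref{sec2} contains the complete proof of the main theorem. Sections \ref{sec3} and \ref{sec4} treat uniqueness and stability.

\section{Proofs of Theorem \ref{thmE} and Theorem \ref{thmM}}\label{sec2}

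We begin with three elementary facts. The function $J:[0,\infty)\to[0,\infty]$ is convex and lower semicontinuous, with $J(0)=0$. For each $a>0$, $(\mathbf H_2)$ gives $f(a\tau^{1-s})>\tau$ for small $\tau$ and $f(a\tau^{1-s})<\tau$ for large $\tau$. So $f^{-1}(\tau)\le a\tau^{1-s}$ in the first case and $f^{-1}(\tau)\ge a\tau^{1-s}$ in the second. Therefore
\begin{equation}\label{J}
\lim_{t\to0_+}t^{s-2}J(t)=0,\qquad\lim_{t\to\infty}t^{s-2}J(t)=\infty.
\end{equation}
Next, $r-f^{-1}(\tau)$ is nonnegative for $0<\tau<f(r)$ and nonpositive for $\tau>f(r)$. Integrating in $\tau$ gives
\begin{equation}\label{young}
rt-J(t)\le rf(r)-J(f(r))\qquad(r\in\R,\ t\ge0).
\end{equation}
Finally, splitting the convolution at distance $\sqrt{m/t}$ shows that, with $C_0=c_s(1+\pi/s)$,
\begin{equation}\label{pot}
0\le\zeta\le t,\quad\int\zeta\le m\qquad\Longrightarrow\qquad\G\zeta\le C_0m^st^{1-s}.
\end{equation}
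We will often use that $0<G_s^+(x,y)\le G_s(x-y)$ for $x,y\in\R^2_+$.

\subsection{The localization estimate}

By \eqref{J} we may fix $M$ such that $J(t)\ge(C_0\kappa^s+1)t^{2-s}$ for $t>M$. Deleting the values above $M$ raises the energy.

\begin{lemma}\label{height}
For $\ep\ge0$ and $\omega\in\A$, the function $\omega^\flat=\omega1_{\{\omega\le M\}}$ satisfies
\begin{equation}\label{flat}
E_\ep(\omega)+\int_{\{\omega>M\}}\omega^{2-s}\le E_\ep(\omega^\flat).
\end{equation}
Moreover $0<e_0<\infty$, and $e_\ep\uparrow e_0$ as $\ep\downarrow0$.
\end{lemma}

\begin{proof}
By \eqref{pot}, $K(\omega^\flat)\le C_0\kappa^{1+s}M^{1-s}$. By the symmetry of the kernel and \eqref{pot} with $t=\omega(x)$,
\[
K(\omega)-K(\omega^\flat)\le\int_{\{\omega(x)>M\}}\omega(x)\int_{\{\omega(y)\le\omega(x)\}}G_s(x-y)\omega(y)\,dy\,dx\le C_0\kappa^s\int_{\{\omega>M\}}\omega^{2-s}.
\]
The choice of $M$ now gives \eqref{flat}, and so $e_0<\infty$. For $\zeta_r=\kappa r^{-2}1_{(0,r)^2}$ we have $K(\zeta_r)=r^{2s-2}K(\zeta_1)$, while $S(\zeta_r)=o(r^{2s-2})$ as $r\to\infty$ by \eqref{J}. Thus $e_0>0$. Lastly, $e_\ep\uparrow e_0$ because $E_\ep\uparrow E_0$ pointwise on $\A$.
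\end{proof}

Deleting mass, on the other hand, lowers the energy that can be reached.

\begin{lemma}\label{dil}
If $\ep\ge0$ and $\omega\in\A$ has mass $\lambda\kappa$ with $0<\lambda\le1$, then
\[
E_\ep(\omega)\le\lambda^{1+s}e_\ep+(\lambda^{-1}-1)\W P(\omega).
\]
\end{lemma}

\begin{proof}
The function $\omega(\sqrt\lambda\,\cdot)$ has mass $\kappa$. This dilation multiplies $K$, $P$, $S$ by $\lambda^{-1-s}$, $\lambda^{-3/2}$, $\lambda^{-1}$ respectively. Hence
\[
\lambda^{1+s}e_\ep\ge K(\omega)-\lambda^{s-\frac12}\W P(\omega)-\lambda^sS(\omega)\ge K(\omega)-\lambda^{-1}\W P(\omega)-S(\omega).\qedhere
\]
\end{proof}

We also note that, for $\omega\in\A$ and any measurable set $\Omega$, the definitions give
\begin{equation}\label{cut}
E_\ep(\omega)\le E_\ep(\omega1_\Omega)+\int_{\Omega^c}\omega\,\G\omega,\qquad \W P(\omega)\le e_0-E_\ep(\omega).
\end{equation}

\begin{proposition}\label{loc}
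There are $\delta,L>0$, independent of $\ep$, such that \eqref{key} holds for some $z\in\R^2$ whenever $\omega\in\A$, $\omega\le M$ and $E_\ep(\omega)\ge e_0-\delta$.
\end{proposition}

\begin{proof}
Let $C_1=c_s\kappa(2\pi M+\kappa)$. Choose first $\eta\in(0,\frac12]$ small, and then $\delta\in(0,e_0/12]$ small and $L$ large, so that
\begin{equation}\label{const}
C_0(\eta\kappa)^sM^{1-s}+c_s\kappa L^{2s-2}\le\frac{e_0}{4\kappa},\qquad e_0-\delta-C_1L^{s-1}>(1-\eta)^se_0.
\end{equation}

\emph{Step 1. One disk carries most of the mass.} Let $\omega_z=\omega1_{B(z,L)}$ have mass $\lambda_z\kappa$, and write $\langle\,\cdot\,\rangle=(\pi L^2)^{-1}\int_{\R^2}\cdot\,dz$. By Fubini's theorem, $\langle\lambda_z\rangle\le1$ and $\langle S(\omega_z)\rangle=S(\omega)$. Likewise $K(\omega)-\langle K(\omega_z)\rangle$ is the double integral defining $K(\omega)$ with the extra factor
\[
\frac{|B(x,L)\setminus B(y,L)|}{\pi L^2}\le\min\Big\{1,\frac{|x-y|}L\Big\}\le\Big(\frac{|x-y|}L\Big)^{1-s}.
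\]
Since $\int|x-y|^{s-1}\omega(y)\,dy\le2\pi M+\kappa$, this difference is at most $C_1L^{s-1}$. Lemma \ref{dil} with $\ep=0$ now yields
\[
e_0-\delta-C_1L^{s-1}\le E_0(\omega)-C_1L^{s-1}\le\langle E_0(\omega_z)\rangle\le e_0\langle\lambda_z^{1+s}\rangle\le e_0\sup_z\lambda_z^s.
\]
By \eqref{const}, there is $z$ with $\lambda_z>1-\eta$.

\emph{Step 2. The remaining mass is controlled by the deficit.} Let $\Omega=B(z,2L)$. Treating the mass inside $B(z,L)$ directly and the rest by \eqref{pot}, we get
\[
\G\omega\le c_s\kappa L^{2s-2}+C_0(\eta\kappa)^sM^{1-s}\le\frac{e_0}{4\kappa}\qquad\text{on }\Omega^c.
\]
Let $\omega1_\Omega$ have mass $\lambda\kappa$, so that $\lambda\ge\frac12$. We have $\W P(\omega)\le\delta$ and $e_\ep\ge e_0-\delta>0$. Hence \eqref{cut} and Lemma \ref{dil} give
\[
E_\ep(\omega)\le\lambda e_\ep+2\delta(1-\lambda)+\frac{e_0}4(1-\lambda).
\]
Thus $e_\ep-E_\ep(\omega)\ge(1-\lambda)(\frac34e_0-3\delta)\ge\frac12(1-\lambda)e_0$, which is \eqref{key}.
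\end{proof}

\subsection{Existence and properties of maximizers}

From now on $\ep>0$ is so small that $e_\ep>e_0-\delta$, and $R=5L$.

\begin{lemma}\label{comp}
Every maximizing sequence has a subsequence which, after translations in $x_2$, converges weakly in $L^{2-s}$ to a maximizer. Every maximizer is bounded by $M$, has mass $\kappa$, and is supported in the disk of radius $R$ about its center of mass.
\end{lemma}

\begin{proof}
Let $(\omega_n)$ be maximizing. By \eqref{flat}, so is $(\omega_n^\flat)$, and $\|\omega_n-\omega_n^\flat\|_{2-s}\to0$. We may therefore assume $\omega_n\le M$. By Proposition \ref{loc}, some disks $B(z_n,2L)$ carry mass $\kappa-o(1)$. Translate so that $z_n$ lies on the $x_1$-axis. Since $\W P(\omega_n)\le\delta$ for large $n$, these disks lie in one bounded set $\Omega$.

By \eqref{cut} and \eqref{pot}, $(\omega_n1_\Omega)$ is still maximizing, and $\omega_n1_{\Omega^c}\to0$ in $L^{2-s}$. Extract a weak-star limit of $\omega_n1_\Omega$ in $L^\infty$. The mass, $P$ and $K$ pass to the limit, the last because its kernel is locally integrable. The functional $S$ is weakly lower semicontinuous, by convexity and Fatou's lemma. So the limit is a maximizer.

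For the second assertion, apply \eqref{flat} and then \eqref{key} to the maximizer itself.
\end{proof}

Let $\omega_\ep$ be any maximizer, translated so that its center of mass is $x_\ep=(d_\ep/\ep,0)$, and put $v_\ep=\omega_\ep(\cdot+x_\ep)$. If $v$ has mass $\kappa$ and center of mass $0$, and $v(\cdot-d\mathbf e_1/\ep)\in\A$, then
\begin{equation}\label{split}
\begin{gathered}
E_\ep\big(v(\cdot-d\mathbf e_1/\ep)\big)=\mathcal E(v)-\ep^{2-2s}\Phi_\ep(v,d),\\
\Phi_\ep(v,d)=\frac12\iint G_s\big(2d\mathbf e_1+\ep(x-\bar y)\big)v(x)v(y)\,dx\,dy+W\kappa d.
\end{gathered}
\end{equation}

\begin{lemma}\label{where}
As $\ep\to0$, $d_\ep\to d_0$ uniformly over all maximizers.
\end{lemma}

\begin{proof}
The function $\Lambda(d)=\frac12c_s\kappa(2d)^{2s-2}+Wd$ is strictly convex on $(0,\infty)$, with its minimum at $d_0$. For $R\ep<d_0$, maximality gives $\Phi_\ep(v_\ep,d_\ep)\le\Phi_\ep(v_\ep,d_0)$. Since $|x-\bar y|\le2R$ in \eqref{split}, this implies
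\[
\Lambda(d_\ep+R\ep)\le\Lambda(d_0-R\ep)+2WR\ep=\Lambda(d_0)+O(\ep).\qedhere
\]
\end{proof}

In particular, for small $\ep$ the support of $\omega_\ep$ is a compact subset of $\R^2_+$. Fix such an $\ep$ and write $\omega=\omega_\ep$ and $u=\G^+\omega-\W x_1$. The function $u$ is continuous. In the next two lemmas, $\Omega=[a,b]\times[-b,b]\subset\R^2_+$ is any rectangle that contains $\spt\omega$ in its interior and has $|\Omega|>\kappa/f(1)$. Constants there may depend on $\ep$ and $\Omega$.

We recall the Riesz inequality \cite[Theorems 3.7 and 3.9]{LL}. Let $k>0$ be a strictly decreasing function of $|x|$ on $\R^n$, and let $g_1,g_2\ge0$ be integrable and nonzero. Then $\iint g_1(x)k(x-y)g_2(y)$ does not decrease when each $g_i$ is replaced by its symmetric decreasing rearrangement $g_i^*$. If it is finite and unchanged, then $g_i=g_i^*(\cdot-x_0)$ with a common $x_0$.

The next proof uses Steiner symmetry to exclude level sets of positive measure, as in \cite{Bu,CLQ}, and then one step of the Eydeland--Turkington iteration \cite{ET}.

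\begin{lemma}\label{EL}
The maximizer $\omega$ is Steiner symmetric, and $\omega=f(u-\mu_\ep)$ in $\R^2_+$ for a constant $\mu_\ep$. Moreover $u$ is even in $x_2$, and for some $c>0$,
\begin{equation}\label{mono}
u(x_1,t)-u(x_1,t')\ge c\kappa(t'^2-t^2)\qquad(a\le x_1\le b,\ \ 0\le t\le t'\le b).
\end{equation}
\end{lemma}

\begin{proof}
For $x_1\ne y_1$ write $G_s^+(x,y)=k((x_2-y_2)^2)$, where
\[
k(\rho)=c_s\big((x_1-y_1)^2+\rho\big)^{s-1}-c_s\big((x_1+y_1)^2+\rho\big)^{s-1}.
\]
Then $k'<0$, and $k'\le-c<0$ uniformly for $x_1,y_1\in[a,b]$ and $0\le\rho\le4b^2$. Rearranging each slice $\omega(x_1,\cdot)$ preserves the mass, $P$ and $S$. By maximality and the Riesz inequality, almost all slices are symmetric decreasing about a common point. That point is $0$, by our choice of $x_\ep$.

Each slice is thus a superposition of functions $1_{[-\ell,\ell]}$ with $\ell\le b$. For $0\le t\le b$,
\[
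\frac d{dt}\int_{-\ell}^\ell k((t-y_2)^2)\,dy_2=k((t+\ell)^2)-k((t-\ell)^2)\le-2ct\cdot2\ell.
\]
Integrating in $t$, over the levels and in $y_1$ gives \eqref{mono}. Hence every level set of $u$ is null.

Since $f$ has only countably many jumps, it follows that $\int_\Omega f(u-\mu)$ is continuous in $\mu$. It vanishes for large $\mu$ and exceeds $\kappa$ for very negative $\mu$. Choose $\mu$ so that $\hat\omega=f(u-\mu)1_\Omega$ has mass $\kappa$. Then
\[
0\ge E_\ep(\hat\omega)-E_\ep(\omega)=\int_\Omega\big[(u-\mu)(\hat\omega-\omega)-J(\hat\omega)+J(\omega)\big]+K(\hat\omega-\omega).
\]
The integrand is nonnegative by \eqref{young}. The last term equals $\frac14\|(-\Delta)^{-s/2}g\|_2^2$, where $g$ is the odd extension of $\hat\omega-\omega$. Therefore $\omega=f(u-\mu)$ a.e.\ in $\Omega$.

By $(\mathbf H_1)$, this identity on $\{\omega>0\}$ determines $\mu$. So $\mu=\mu_\ep$ does not depend on $\Omega$, and the identity holds a.e.\ in $\R^2_+$. We take $f(u-\mu_\ep)$ as the representative of $\omega$.
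\end{proof}

\noindent{\bf Proof of Theorem \ref{thmM}:} By Lemmas \ref{comp}--\ref{EL}, only (v) remains. By \eqref{split}, $e_\ep\le\mathcal E(v_\ep)\le I_0$, so $e_0\le I_0$. If $v$ competes for $I_0$, moving $v1_{B(0,n)}$ far to the right shows that $\mathcal E(v1_{B(0,n)})\le e_0$. Since $\int v\,\G v<\infty$ by the proof of Lemma \ref{height}, monotone convergence gives $\mathcal E(v)\le e_0$. Thus $e_0=I_0$. Finally, \eqref{split} with $v=v_{\ep'}$ and $d=d_0$ gives $e_\ep\ge e_{\ep'}-C\ep^{2-2s}$, with $C$ independent of small $\ep$ and $\ep'$. Let $\ep'\to0$. \qed

\subsection{Maximizers are traveling waves}

To give a meaning to \eqref{weak} we need one derivative of $\psi=u-\mu_\ep$. For $s<\frac12$, \cite{CLQ} appeals to H\"older estimates to assert that $\psi$ is Lipschitz. However, $f\in C^{1-2s}$ is the borderline at which their iteration yields only the exponents below $1$ (compare \cite{CHMV}). We use \eqref{mono} to gain what is missing.

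\begin{lemma}\label{reg}
Under the hypotheses of Theorem \ref{thmE}, $\psi\in W^{1,1}_{\rm loc}(\R^2_+)$.
\end{lemma}

\begin{proof}
The function $\psi-\G\omega$ is smooth in $\R^2_+$. If $s\ge\frac12$, then $\nabla\G\omega\in L^2$ by Plancherel's theorem, since $\omega\in L^1\cap L^2$. So let $\beta=1-2s>0$.

The function $G_s(\cdot+h)-G_s$ is integrable with integral zero. If $\omega\in C^\gamma$ with $0\le\gamma<\beta$, where $\gamma=0$ means bounded, then by scaling
\[
|\G\omega(x+h)-\G\omega(x)|\le C\int|G_s(y+h)-G_s(y)|\,|y|^\gamma dy=C'|h|^{\gamma+2s}.
\]
Hence $\omega=f(\psi)\in C^{\beta(\gamma+2s)}$. Starting from $\gamma=0$, these exponents increase to $\beta$. So $\psi\in C^\alpha(\Omega)$ for every $\alpha<1$. Fix $\alpha$ with $\alpha(1-s)>\beta$.

For small $h$, put $\sigma=[\psi]_{C^\alpha(\Omega)}|h|^\alpha$ and $g(r)=f(r+\sigma)-f(r-\sigma)$. Then $|\omega(\cdot-h)-\omega|\le g(\psi)1_\Omega$. On the bounded interval $\psi(\Omega)$ we have $0\le g\le C\sigma^\beta$ and $\int g\,dr\le C\sigma$. Use the first bound where $|x_2|<\sigma^s$. On the rest of $\Omega$, \eqref{mono} shows that $\psi$ decreases in $|x_2|$ with slope at least $2c\kappa\sigma^s$, so we can change variables and use the second bound. This gives
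\[
\|\omega(\cdot-h)-\omega\|_1\le C\sigma^{s+\beta}+C\sigma^{1-s}\le C|h|^{\alpha(1-s)}.
\]
As $|\nabla G_s(h)|=C|h|^{-2-\beta}$, the integral $\int\nabla G_s(h)\,(\omega(\cdot-h)-\omega)\,dh$ converges absolutely in $L^1(\R^2)$. It equals $\nabla\G\omega$, as one sees by mollifying $\omega$ and integrating by parts.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thmE}:} Set $\omega_{tr,\ep}(x)=\omega_\ep(x)-\omega_\ep(\bar x)$. Then $\G\omega_{tr,\ep}$ is odd in $x_1$ and equals $\G^+\omega_\ep$ in $\R^2_+$. So (i)--(iii) follow from Lemmas \ref{comp}--\ref{EL}.

Let $F(r)=\int_0^rf$. By Lemma \ref{reg} and the chain rule, $\nabla F(\psi)=\omega_\ep\nabla\psi$. (To justify this, mollify $f$; the jumps do not matter because the level sets of $\psi$ are null.) The function $F(\psi)$ has compact support in $\R^2_+$. Its even extension $\Pi$ therefore belongs to $W^{1,1}(\R^2)$ and satisfies $\nabla\Pi=\omega_{tr,\ep}\nabla(\G\omega_{tr,\ep}-\W x_1)$. The integral in \eqref{weak} is thus $\int\nabla^\perp\Pi\cdot\nabla\varphi=0$. \qed

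\section{Uniqueness of maximizers}\label{sec3}

Let $f(t)=t_+^p$ with $1<p<\frac1{1-s}$, so that $J(t)=\frac p{p+1}t^{1+1/p}$. We quote two results, valid for $1<p<\frac{1+s}{1-s}$ and $m>0$.
\begin{itemize}
\item[(A)] \cite[Theorem 1.1]{Chan} The equation $(-\Delta)^sU=(U-m)_+^p$ in $\R^2$ has exactly one bounded, positive, radially decreasing solution $U_m$ vanishing at infinity.
\item[(B)] \cite[Proposition 3.2]{Ao} Every bounded solution of $(-\Delta)^s\chi=p(U_m-m)_+^{p-1}\chi$ vanishing at infinity has the form $\mathbf a\cdot\nabla U_m$ with $\mathbf a\in\R^2$.
\end{itemize}
Statement (B) is given in \cite{Ao} for $m=1$, and the general case follows by scaling. Since $f$ is locally Lipschitz, $U_m\in C^1$ by the usual H\"older estimates \cite[Propositions 2.8 and 2.9]{Sil}. So $V_m=(U_m-m)_+^p$ is $C^1$ with compact support. Also $U_m=\G V_m$, and by scaling
\begin{equation}\label{scale}
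V_m(x)=m^pV_1\big(m^{\frac{p-1}{2s}}x\big),\qquad\int V_m=m^q\int V_1,\qquad q=p-\frac{p-1}s>0.
\end{equation}
The reduction to (A) and (B) follows \cite{CLQ}, which was inspired by \cite{JS}. We carry it out by the familiar argument of normalized differences, used for Euler dipoles in \cite{AJQZ}.

\medskip
\noindent{\bf Proof of Theorem \ref{thmU}:} Suppose that along a sequence $\ep\to0$ there are two distinct maximizers $v_i(\cdot-d_i\mathbf e_1/\ep)$, $i=1,2$, where $v_i$ has center of mass $0$. We pass to subsequences freely. By Theorem \ref{thmM}, $v_i$ is supported in $B=\overline{B(0,R)}$ and $d_i\to d_0$. Moreover there are constants $m_i$ such that, for $x_1>-d_i/\ep$,
\begin{equation}\label{vi}
v_i=\big(\G v_i-m_i-\ep^{2-2s}T_i\big)_+^p,\qquad T_i(x)=W\ep x_1+\int G_s\big(2d_i\mathbf e_1+\ep(x-\bar y)\big)v_i(y)\,dy.
\end{equation}

\emph{Step 1. The profile controls the position.} By \eqref{split}, $\partial_d\Phi_\ep(v_i,d_i)=0$. Hence $|\partial_d\Phi_\ep(v_1,d_2)|\le C\|v_1-v_2\|_\infty$. Also $\partial_d^2\Phi_\ep(v_1,d)\to\kappa\Lambda''(d)>0$ uniformly near $d_0$. It follows that
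\begin{equation}\label{T}
|d_1-d_2|+\|T_1-T_2\|_{L^\infty(B)}\le C\|v_1-v_2\|_\infty.
\end{equation}
In particular $v_1\ne v_2$.

\emph{Step 2. The two limits agree.} The $m_i$ are bounded, by \eqref{vi} and $0<\max v_i\le M$. The operator $\G:L^\infty(B)\to C(B)$ is compact. So for each $i$, \eqref{vi} gives $m_i\to m$ and $v_i\to v$ uniformly, with $v=(\G v-m)_+^p$ in $\R^2$. Here $m>0$, since $v$ has compact support and $\G v>0$. From $\mathcal E(v_i)\ge e_\ep\to I_0$ we get $\mathcal E(v)=I_0$. By the Riesz inequality, $v$ is radially nonincreasing about its center of mass $0$. Hence $\G v$ is radially decreasing, and $v=V_m$ by (A). By \eqref{scale}, the mass $\kappa$ determines $m$.

\emph{Step 3. Linearization.} Put
\[
N=\|v_1-v_2\|_\infty+|m_1-m_2|,\qquad\phi_\ep=(v_1-v_2)/N,\qquad\nu_\ep=(m_1-m_2)/N.
\]
By \eqref{vi}, \eqref{T} and the mean value theorem, $\phi_\ep=Q\,(\G\phi_\ep-\nu_\ep)+o(1)$ uniformly on $B$, where $Q=p(U_m-m)_+^{p-1}$. By compactness of $\G$, we get $\nu_\ep\to\nu$ and $\phi_\ep\to\phi$ uniformly, with
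\[
\phi=Q\,(\G\phi-\nu),\qquad\|\phi\|_\infty+|\nu|=1,\qquad\int\phi=0,\qquad\int x\phi=0.
\]
The function $Z=\partial_mV_m$ satisfies $Z=Q\,(\G Z-1)$, and $\int Z>0$ by \eqref{scale}. Applying (B) to $\G(\phi-\nu Z)$ yields $\phi-\nu Z=\mathbf a\cdot\nabla V_m$. Integration gives $\nu=0$. Integration against $x$ then gives $\mathbf a=0$. So $\phi=0$ and $\nu=0$, a contradiction. \qed

\section{Nonlinear orbital stability}\label{sec4}

We pass from compactness to stability in the standard way (see \cite{BNL,AC}). The compactness is already contained in Lemma \ref{comp}.

\medskip
\noindent{\bf Proof of Theorem \ref{thmS}:} If the theorem fails, then after translations there are regular solutions $\xi_n$ and times $t_n$ such that $\|\xi_n(0)-\omega_\ep\|_X\to0$, while $\zeta_n=\xi_n(t_n)$ has distance at least $\eta$ from every $x_2$-translate of $\omega_\ep$.

The functional $E_\ep$ is continuous for $\|\cdot\|_X$, because $G_s\in L^1+L^\infty$ and $1<1+\frac1p<2$. Let $a_n=\kappa/\|\zeta_n\|_1$, so that $a_n\to1$ and $a_n\zeta_n\in\A$. By the conservation laws,
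\[
E_\ep(a_n\zeta_n)=E_\ep(a_n\xi_n(0))\to e_\ep.
\]
By Lemma \ref{comp} and Theorem \ref{thmU}, after extraction and translations, $\zeta_n\rightharpoonup\omega_\ep$ in $L^{2-s}$. Since $\|\zeta_n\|_2\to\|\omega_\ep\|_2$, the convergence holds weakly, and then strongly, in $L^2$. For $\rho=1$ or $\rho=x_1$,
\[
\int\rho\,|\zeta_n-\omega_\ep|=\int\rho\,(\zeta_n-\omega_\ep)+2\int_{\spt\omega_\ep}\rho\,(\omega_\ep-\zeta_n)_+.
\]
The first term tends to zero because the mass and $P$ are conserved. The second tends to zero because $\spt\omega_\ep$ is compact. Thus $\|\zeta_n-\omega_\ep\|_X\to0$, a contradiction. \qed

\begin{thebibliography}{99}

\bibitem{AC} K. Abe and K. Choi, Stability of Lamb dipoles, \emph{Arch. Ration. Mech. Anal.} 244 (2022).

\bibitem{AJQZ} K. Abe, I.-J. Jeong, G. Qin and W. Zhan, A variational family of traveling vortex dipoles: transition, uniqueness, and stability, arXiv:2609.17962.

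\bibitem{Ao} W. Ao, J. D\'avila, M. del Pino, M. Musso and J. Wei, Travelling and rotating solutions to the generalized inviscid surface quasi-geostrophic equation, \emph{Trans. Amer. Math. Soc.} 374 (2021); arXiv:2008.12911.

\bibitem{Bu} G. R. Burton, Steady symmetric vortex pairs and rearrangements, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 108 (1988).

\bibitem{BNL} G. R. Burton, H. J. Nussenzveig Lopes and M. C. Lopes Filho, Nonlinear stability for steady vortex pairs, \emph{Comm. Math. Phys.} 324 (2013).

\bibitem{CCP} J. A. Ca\~nizo, J. A. Carrillo and F. S. Patacchini, Existence of compactly supported global minimisers for the interaction energy, \emph{Arch. Ration. Mech. Anal.} 217 (2015).

\bibitem{CLQ} D. Cao, S. Lai and G. Qin, Slow traveling-wave solutions for the generalized surface quasi-geostrophic equation, arXiv:2301.00368.

\bibitem{CQZZ} D. Cao, G. Qin, W. Zhan and C. Zou, On the global classical solutions for the generalized SQG equation, arXiv:2104.11048.

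\bibitem{CHMV} J. A. Carrillo, F. Hoffmann, E. Mainini and B. Volzone, Ground states in the diffusion-dominated regime, \emph{Calc. Var. Partial Differential Equations} 57 (2018).

\bibitem{Chan} H. Chan, M. d. M. Gonz\'alez, Y. Huang, E. Mainini and B. Volzone, Uniqueness of entire ground states for the fractional plasma problem, \emph{Calc. Var. Partial Differential Equations} 59 (2020); arXiv:2003.01093.

\bibitem{CLY} J. G. Conlon, E. H. Lieb and H.-T. Yau, The $N^{7/5}$ law for charged bosons, \emph{Comm. Math. Phys.} 116 (1988).

\bibitem{CMT} P. Constantin, A. J. Majda and E. Tabak, Formation of strong fronts in the 2-D quasigeostrophic thermal active scalar, \emph{Nonlinearity} 7 (1994).

\bibitem{CFMR} D. C\'ordoba, M. A. Fontelos, A. M. Mancho and J. L. Rodrigo, Evidence of singularities for a family of contour dynamics equations, \emph{Proc. Natl. Acad. Sci. USA} 102 (2005).

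\bibitem{ET} A. Eydeland and B. Turkington, A computational method of solving free-boundary problems in vortex dynamics, \emph{J. Comput. Phys.} 78 (1988).

\bibitem{GC} L. Godard-Cadillac, Smooth traveling-wave solutions to the inviscid surface quasi-geostrophic equations, \emph{C. R. Math. Acad. Sci. Paris} 359 (2021).

\bibitem{GS} G. M. Graf and D. Schenker, On the molecular limit of Coulomb gases, \emph{Comm. Math. Phys.} 174 (1995).

\bibitem{GrS} P. Gravejat and D. Smets, Smooth travelling-wave solutions to the inviscid surface quasi-geostrophic equation, \emph{Int. Math. Res. Not.} (2019).

\bibitem{JS} J. Jang and J. Seok, On uniformly rotating binary stars and galaxies, \emph{Arch. Ration. Mech. Anal.} 244 (2022).

\bibitem{KM} H. Kn\"upfer and C. B. Muratov, On an isoperimetric problem with a competing nonlocal term II: the general case, \emph{Comm. Pure Appl. Math.} 67 (2014).

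\bibitem{LL} E. H. Lieb and M. Loss, \emph{Analysis}, 2nd ed., American Mathematical Society, 2001.

\bibitem{Lions} P.-L. Lions, The concentration-compactness principle in the calculus of variations. The locally compact case, part 1, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 1 (1984).

\bibitem{Rein} G. Rein, Flat steady states in stellar dynamics -- existence and stability, \emph{Comm. Math. Phys.} 205 (1999).

\bibitem{Sil} L. Silvestre, Regularity of the obstacle problem for a fractional power of the Laplace operator, \emph{Comm. Pure Appl. Math.} 60 (2007).

\end{thebibliography}

\end{document}
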